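# Skew-shifts: a Brjuno criterion for repetition, and singular continuous spectrum for generic Hölder sampling functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We complete the Boshernitzan–Damanik classification of repetition properties for skew-shifts on $\mathbb T^k$. In the remaining case $k=3$, the metric repetition property holds exactly when the frequency is not a Brjuno number. For every $k$ we determine the set of points with the repetition property and its Hausdorff dimension. We also strengthen the spectral application. For every $k\ge2$, every irrational frequency and every $\gamma<1/(2k-1)$, a generic sampling function in the little Hölder space of exponent $\gamma$ gives almost surely purely singular continuous spectrum.

## 1. Introduction

Let $k\ge 2$, let $\alpha$ be irrational, and let $q_n$ be the denominators of its continued fraction convergents. Consider the skew-shift
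$$T(\omega_1,\dots,\omega_k)=(\omega_1+\alpha,\ \omega_2+\omega_1,\ \dots,\ \omega_k+\omega_{k-1})$$
on $\mathbb T^k$. Lebesgue measure, written $|\cdot|$ or $d\omega$, is ergodic for $T$. For $x\in\mathbb T$, let $\|x\|$ be the distance from $x$ to $0$. We give $\mathbb T^k$ the metric $\sum_i\|x_i-y_i\|$.

The set $\mathrm{PRP}(T)$ consists of the $\omega$ such that for all $\varepsilon>0$ and $r\ge1$ there is $q\ge1$ with
$$\operatorname{dist}(T^n\omega,T^{n+q}\omega)<\varepsilon\qquad(0\le n\le rq).$$
The map has the topological, metric or global repetition property (TRP, MRP, GRP) if $\mathrm{PRP}(T)$ is, respectively, nonempty, of positive measure, or all of $\mathbb T^k$.

These notions were introduced to exclude eigenvalues of the operators
$$(H_{f,\omega}\psi)(n)=\psi(n+1)+\psi(n-1)+f(T^n\omega)\psi(n)$$
on $\ell^2(\mathbb Z)$, where $f:\mathbb T^k\to\mathbb R$ is continuous.

### Previously known results

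The main theorem of Boshernitzan and Damanik [BD2], whose case $k=2$ comes from [BD1], states the following.

- TRP holds if and only if $\liminf q^{k-1}\|q\alpha\|=0$. For $k\ge3$ this fails for almost every $\alpha$.
- For $k=2$, the three properties are equivalent.
- GRP fails for $k\ge3$, and MRP fails for $k\ge4$.
- For $k=3$, MRP holds for a residual set of $\alpha$.

The last set comes from a category argument and is not identified. I know of no later work that identifies it.

On the spectral side, MRP implies that for generic $f\in C(\mathbb T^k)$ there are almost surely no eigenvalues [BD1]. For generic continuous $f$ there is no absolutely continuous spectrum, over any non-atomic ergodic base [AD1].

Avila and Damanik have also announced generic absence of eigenvalues over general base dynamics; see the references to generic spectral continuity in [AD2, §1]. I have not seen that manuscript. I recall announcements under the title *Deterministic delocalization* describing a mechanism based on the Feynman–Hellmann formula, which Lemma 7 below also uses. I claim no novelty for the statement in $C(\mathbb T^k)$.

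These spectral results concern the uniform topology. With more regularity, localization occurs. Bourgain, Goldstein and Schlag [BGS] proved it for $k=2$, nonconstant analytic $f$ at large coupling, and most $(\alpha,\omega)$. Over hyperbolic bases, it holds for small nonconstant Hölder functions [ADZ]. So a Hölder version of generic absence of eigenvalues has to use properties of the base.

### New results

Put $\omega_0=\alpha$ throughout.

**Theorem 1.**

**(a)** For every $k\ge2$, a point $\omega$ belongs to $\mathrm{PRP}(T)$ if and only if
$$\liminf_{q\to\infty}\ \max_{0\le i\le k-2}q^{k-1-i}\|q\omega_i\|=0. \tag{1}$$

**(b)** For $k=3$, the map $T$ has MRP if and only if
$$\sum_n\frac{\log q_{n+1}}{q_n}=\infty, \tag{2}$$
that is, if and only if $\alpha$ is not a Brjuno number. In that case $\mathrm{PRP}(T)$ has full measure.

**(c)** Let $k\ge3$, assume TRP, and put $w=\limsup \frac{\log q_{n+1}}{\log q_n}\le\infty$. Then
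$$\dim_H\mathrm{PRP}(T)=2+\min_{t\in\{1,\dots,k-2\}}\frac{k-1-\frac{k}{w+1}+\frac{t(t-1)}2}{t+1}.$$
For $k=3$ this equals $3-\frac{3}{2(w+1)}$.

Together with [BD2], this decides TRP, MRP and GRP for every pair $(k,\alpha)$.

For $0<\gamma<1$, let $c^\gamma$ be the closure of the real Lipschitz functions in the Hölder space $C^\gamma(\mathbb T^k)$. It is a Banach space containing $C^{\gamma'}$ for every $\gamma'>\gamma$.

**Theorem 2.** Let $k\ge2$, let $\alpha$ be any irrational number, and let $0<\gamma<\frac1{2k-1}$. For every $f$ in a dense $G_\delta$ subset of $c^\gamma$, the operator $H_{f,\omega}$ has purely singular continuous spectrum for almost every $\omega$.

No repetition property is assumed. For example, take $k=2$ and any $\gamma<1/3$. Every analytic $f$, including those in [BGS], has arbitrarily $C^\gamma$-small perturbations with almost surely purely singular continuous spectrum. To my knowledge, neither the absence of eigenvalues nor the absence of absolutely continuous spectrum was known in this setting. I do not claim that the exponent is optimal.

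Sections 2–4 prove Theorem 1. Sections 5–7 prove Theorem 2.

## 2. Proof of Theorem 1(a)

In this section $D=k!$, and constants $C$ depend only on $k$. By induction, for all $n\in\mathbb Z$,
$$(T^n\omega)_j=\sum_{i=0}^j\binom n{j-i}\omega_i. \tag{3}$$
For a given $q$, put
$$c_j=(T^q\omega)_j-\omega_j=\sum_{i=0}^{j-1}\binom q{j-i}\omega_i .$$
Applying (3) to $T^q\omega$ and to $\omega$ gives
$$(T^{n+q}\omega)_j-(T^n\omega)_j=\sum_{l=1}^j\binom n{j-l}c_l. \tag{4}$$

**Sufficiency.** Assume (1). Fix $\delta>0$ and an integer $M\ge1/\delta$. Choose $p'$ for which the maximum in (1) is at most $\delta M^{-k}$. By Dirichlet's theorem, there is $1\le m\le M$ with $\|mp'\omega_{k-1}\|\le\delta$. Then $p=mp'$ satisfies
$$p^{k-1-i}\|p\omega_i\|\le\delta\qquad(0\le i\le k-1).$$

Take $q=Dp$. For $1\le h\le k$, the number $\binom qh=\frac qh\binom{q-1}{h-1}$ is an integer multiple of $p$, with quotient at most $Cq^{h-1}$. Hence $\|c_j\|\le C\delta q^{j-k}$. By (4),
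$$\operatorname{dist}(T^{n+q}\omega,T^n\omega)\le Cr^k\delta\qquad(0\le n\le rq).$$
Since $\delta$ is arbitrary, $\omega\in\mathrm{PRP}(T)$.

**Necessity.** Let $\omega\in\mathrm{PRP}(T)$, and choose $q$ for $r=k$ and a given $\varepsilon<1/4$. Lift each $c_l$ to $\tilde c_l\in(-\varepsilon,\varepsilon)$. Define real polynomials
$$y_0=0,\qquad y_j(n)=\sum_{l=1}^j\binom n{j-l}\tilde c_l .$$
They satisfy $y_j(n+1)=y_j(n)+y_{j-1}(n)$. By (4), $y_j(n)$ is within $\varepsilon$ of an integer for $0\le n\le kq$. Since $2\varepsilon<1/2$, induction on $n$ gives $|y_j(n)|<\varepsilon$ in this range.

The polynomial $t\mapsto y_k(qt)$ has degree less than $k$ and is bounded by $\varepsilon$ at $t=0,\dots,k-1$. By Lagrange interpolation, all its derivatives are bounded by $C\varepsilon$ on $[0,k]$. The number $\tilde c_{k-h}$ is the $h$-th forward difference of $y_k$ at $0$, so it equals $y_k^{(h)}(\xi)$ for some $\xi\in[0,h]$. Therefore
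$$\|c_j\|\le C\varepsilon q^{j-k}\qquad(1\le j\le k).$$

For $0\le i\le k-1$ we have
$$D^iq\,\omega_i=D^ic_{i+1}-\sum_{l<i}D^i\binom q{i+1-l}\omega_l .$$
The coefficient of $\omega_l$ is an integer multiple of $D^lq$, with quotient at most $Cq^{i-l}$. Induction on $i$ gives $\|D^iq\omega_i\|\le C\varepsilon q^{i+1-k}$.

Thus $p=D^kq$ satisfies $p^{k-1-i}\|p\omega_i\|\le C\varepsilon$ for all $i\le k-2$. Since $\omega_0=\alpha$ is irrational, $p\to\infty$ as $\varepsilon\to0$. This proves (1). ∎

## 3. Proof of Theorem 1(b)

The convergents $p_n/q_n$ satisfy $\frac1{2q_{n+1}}<|q_n\alpha-p_n|<\frac1{q_{n+1}}$. Also, $q_n$ grows at least exponentially, so $\sum(1+\log q_n)/q_n<\infty$.

Put $\mathcal Q_k=\{q\ge1:q^{k-1}\|q\alpha\|<1/2\}$. If $q\in\mathcal Q_k$, Legendre's theorem gives $q=mq_n$ with $\|q\alpha\|=m|q_n\alpha-p_n|$. Consequently,
$$\mathcal Q_k\subset\{mq_n:\ m^kq_n^{k-1}<q_{n+1}\}. \tag{5}$$

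Now let $k=3$. By part (a), $\omega\in\mathrm{PRP}(T)$ exactly when $\beta=\omega_1$ satisfies
$$\liminf_{q\to\infty}\max\big(q^2\|q\alpha\|,\ q\|q\beta\|\big)=0. \tag{6}$$

**The convergent case.** If the series in (2) converges, then (5) gives
$$\sum_{q\in\mathcal Q_3}\frac1q\le\sum_n\frac{1+\log q_{n+1}}{q_n}<\infty.$$
Condition (6) requires $\|q\beta\|<1/q$ for infinitely many $q\in\mathcal Q_3$. By Borel–Cantelli, it holds only on a null set.

For the divergent case we need a measure estimate.

**Lemma 3.** There is an absolute constant $c>0$ such that for $0<\delta\le1/4$ and $M\ge4$ there is a set $F\subset\mathbb T$ with these properties:

- $F$ is a finite union of arcs, each of length at least $\delta M^{-2}$;
- each $x\in F$ satisfies $m\|mx\|\le\delta$ for some integer $1\le m\le M$;
- $|F|\ge c\min(1,\delta\log M)$.

*Proof.* Put $J=\lfloor\log_2M\rfloor$. For $1\le j\le J$, let $R_j\subset\mathbb T$ consist of the reduced fractions with denominator in $(2^{j-1},2^j]$. The standard asymptotics for sums of Euler's function give $\#R_j\ge c_04^j$.

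Let $F_j$ be the union of the arcs of radius $\delta4^{-j}$ centered at points of $R_j$, and let $F=\bigcup_jF_j$. The first two properties are immediate.

The points of $R_1\cup\dots\cup R_j$ are $4^{-j}$-separated. So the arcs of $F_j$ are disjoint, and $\Sigma:=\sum_j|F_j|\ge2c_0\delta J$.

Let $i<j$, and let $B$ be an arc of $F_i$ with center $z$. An arc of $F_j$ that meets $B$ has its center within $2\delta4^{-i}$ of $z$. These centers are $4^{-j}$-separated from each other and from $z$, so there are at most $4\delta4^{j-i}$ of them. Hence $|B\cap F_j|\le4\delta|B|$, and so $|F_i\cap F_j|\le4\delta|F_i|$. By Cauchy–Schwarz,
$$|F|\ge\frac{\Sigma^2}{\sum_{i,j}|F_i\cap F_j|}\ge\frac{\Sigma}{1+8\delta J}\ge\frac{2c_0\delta J}{1+8\delta J}.\qquad∎$$

**The divergent case.** Assume (2), and fix $0<\varepsilon\le1/4$. Let $\mathcal N$ be the set of large $n$ with $q_{n+1}\ge q_n^{10}$. The other indices contribute a finite amount to (2), so the series diverges over $\mathcal N$.

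For $n\in\mathcal N$, take $F$ from Lemma 3 with $\delta=\varepsilon/q_n$ and $M=q_{n+1}^{1/5}$. Put $E_n=\{\beta:q_n\beta\in F\}$. Since $|E_n|=|F|$, we have $\sum_{n\in\mathcal N}|E_n|=\infty$.

If $\beta\in E_n$, then some $q=mq_n$ with $m\le M$ satisfies
$$q\|q\beta\|\le\varepsilon,\qquad q^2\|q\alpha\|\le \frac{m^3q_n^2}{q_{n+1}}\le q_{n+1}^{-1/5}. \tag{7}$$

Every component $B$ of $E_n$ has length at least $\varepsilon q_n^{-2}M^{-2}\ge\varepsilon q_{n+1}^{-3/5}$. For $l>n$ in $\mathcal N$, the set $E_l$ has period $1/q_l\le1/q_{n+1}$. Hence $|B\cap E_l|\le(|B|+1/q_{n+1})|E_l|$. Summing over components,
$$|E_n\cap E_l|\le\big(1+\varepsilon^{-1}q_{n+1}^{-2/5}\big)|E_n||E_l|.$$
Since $\sum|E_n|=\infty$, the same Cauchy–Schwarz inequality as above gives
$$\Big|\bigcup_{n\in\mathcal N,\ n\ge n_0}E_n\Big|\ge\big(1+\varepsilon^{-1}q_{n_0+1}^{-2/5}\big)^{-1}.$$
Letting $n_0\to\infty$ shows that almost every $\beta$ lies in infinitely many $E_n$. Now let $\varepsilon\to0$ along a sequence. By (7), almost every $\beta$ satisfies (6). ∎

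## 4. Proof of Theorem 1(c)

For an infinite set $\mathcal Q\subset\mathbb N$, let $e(\mathcal Q)=\inf\{s:\sum_{q\in\mathcal Q}q^{-s}<\infty\}\in[0,1]$. For $\tau_1\ge\dots\ge\tau_d>0$, define
$$\mathcal A(\mathcal Q,\tau)=\{x\in\mathbb T^d:\ \|qx_i\|<q^{-\tau_i}\ (1\le i\le d)\text{ for infinitely many }q\in\mathcal Q\}.$$
Rynne's theorem [R] states that if $\sum_i\tau_i\ge e(\mathcal Q)$, then
$$\dim_H\mathcal A(\mathcal Q,\tau)=\min_{1\le j\le d}\frac{d+e(\mathcal Q)+\sum_{i=j}^d(\tau_j-\tau_i)}{1+\tau_j}. \tag{8}$$

By part (a), $\mathrm{PRP}(T)=X\times\mathbb T^2$ for a set $X\subset\mathbb T^{k-2}$. Its dimension is therefore $2+\dim_HX$. TRP implies that $\mathcal Q_k$ is infinite, so $w\ge k-1$ by (5). Put
$$d=k-2,\qquad\tau_i=k-1-i,\qquad e_*=1-\frac k{w+1}.$$
The hypothesis of (8) holds because $\sum\tau_i\ge1$.

**Upper bound.** We have $X\subset\mathcal A(\mathcal Q_k,\tau)$. If $w<\infty$ and $e_*<s<1$, then (5) gives
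$$\sum_{q\in\mathcal Q_k}q^{-s}\le C_s\sum_nq_n^{-s}\big(q_{n+1}q_n^{1-k}\big)^{(1-s)/k}.$$
The terms are at most $q_n^{(1-s)(w+1)/k-1+o(1)}$, and $(1-s)(w+1)/k<1$. So the series converges, and $e(\mathcal Q_k)\le e_*$. For $w=\infty$ this inequality is trivial.

**Lower bound.** Suppose that $q^{k-1}\|q\alpha\|\to0$ along an infinite set $\mathcal Q$. Then $X\supset\mathcal A(\mathcal Q,(\tau_i+\eta)_i)$ for every $\eta>0$. By continuity of (8), it suffices to find such sets with $e(\mathcal Q)$ arbitrarily close to $e_*$.

If $w=k-1$, then $e_*=0$, and any set supplied by TRP works. Otherwise, choose $k-1<u<u'<w$ and put
$$\mathcal Q=\{mq_n:\ q_{n+1}\ge q_n^{u'},\ 1\le m\le q_n^{(u+1-k)/k}\}.$$
Along this set, $q^{k-1}\|q\alpha\|\le q_n^{u-u'}\to0$. For infinitely many $n$, it has at least $\lfloor q_n^{(u+1-k)/k}\rfloor$ elements not exceeding $q_n^{(u+1)/k}$. Thus $e(\mathcal Q)\ge1-k/(u+1)$, which tends to $e_*$ as $u\to w$.

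So $\dim_HX$ is given by (8) with $e_*$ in place of $e(\mathcal Q)$. Substituting $t=\tau_j$ gives the stated formula. ∎

## 5. Realizing finite potentials by small Hölder perturbations

From now on $0<\gamma<1/(2k-1)$. We first show that changes of size $O(L^{-1/2})$ to blocks of the potential of length $L$ can be realized by a small change of $f$ in $C^\gamma$. Sections 6 and 7 show that changes of this size suffice to exclude both point spectrum and absolutely continuous spectrum.

Call $\mathcal W\subset\mathbb R^L$ *$\varepsilon$-dense* if for every $V\in\mathbb R^L$ there is $W\in\mathcal W$ with $\|W-V\|_\infty\le\varepsilon$. Coordinates are indexed by $0,\dots,L-1$.

**Lemma 4.** Let $f$ be Lipschitz, $0<\eta<1$ and $K\ge1$. There are arbitrarily large $L$ with the following property. For every $KL^{-1/2}$-dense set $\mathcal W\subset\mathbb R^L$, there are a Lipschitz function $g$ and a Borel set $B\subset\mathbb T^k$ such that:

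1. $\|g-f\|_{C^\gamma}<\eta$;
2. the sets $B,TB,\dots,T^{L-1}B$ are disjoint, and $L|B|>1-\eta$;
3. $(g(T^j\omega))_{0\le j<L}\in\mathcal W$ for every $\omega\in B$.

*Proof.* Constants may depend on $f,\eta,K,k$, but not on $L$ or $\mathcal W$.

*A tower.* Up to endpoints, the circle is partitioned into two towers for the rotation by $\alpha$. They have heights $q_{n+1}$ and $q_n$. Their bases are arcs of lengths $\|q_n\alpha\|$ and $\|q_{n+1}\alpha\|$, both less than $1/q_{n+1}$.

Take $n$ large and $L=\lfloor\eta q_{n+1}/8\rfloor$. Cut both towers into pieces of height $L$, discarding fewer than $L$ levels from each. The bottom levels of the pieces form a union $Y$ of at most $C$ arcs. The sets $Y+j\alpha$, $0\le j<L$, are disjoint, and $L|Y|\ge1-\eta/4$.

*Boxes.* Divide $\mathbb T^k$ into a grid of open boxes with side lengths
$$\rho_i=1/\lceil L^{k-i+1/2}\rceil\qquad(1\le i\le k).$$
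Keep the boxes $Q$ contained in $Y\times\mathbb T^{k-1}$. They fill this set up to measure $C\rho_1$, which is $o(1/L)$ because $k\ge2$. The sets $T^jQ$, for all kept boxes $Q$ and $0\le j<L$, are pairwise disjoint.

Let $Q'\subset Q$ be the concentric similar box of volume $(1-\eta/4)|Q|$, and put $B=\bigcup Q'$. Then property 2 holds for large $L$.

Using products of piecewise linear functions, choose $\chi_Q:\mathbb T^k\to[0,1]$, equal to $1$ on $Q'$ and $0$ outside $Q$, with
$$|\chi_Q(x)-\chi_Q(y)|\le C\sum_i\rho_i^{-1}\|x_i-y_i\|.$$
By (3), for $|j|\le L$,
$$\|(T^jx)_i-(T^jy)_i\|\le C\sum_{l=1}^iL^{i-l}\|x_l-y_l\|.$$
It follows that
$$\operatorname{diam}(T^jQ)\le CL^{-1/2},\qquad\operatorname{Lip}(\chi_Q\circ T^{-j})\le CL^{k-1/2}. \tag{9}$$

*The perturbation.* For each $Q$, pick $\omega_Q\in Q$. Pick $W^Q\in\mathcal W$ within $KL^{-1/2}$ of $(f(T^j\omega_Q))_{0\le j<L}$. Set
$$g=f+\sum_Q\sum_{j=0}^{L-1}(\chi_Q\circ T^{-j})\,(W^Q_j-f).$$
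Then $g=W_j^Q$ on $T^jQ'$, which gives property 3.

By (9), $|W^Q_j-f|\le CL^{-1/2}$ on $T^jQ$. Each summand therefore has supremum norm at most $CL^{-1/2}$ and Lipschitz constant at most $CL^{k-1}$. At each point at most one summand is nonzero, so the same bounds hold for $g-f$, with a larger constant. Interpolating,
$$\|g-f\|_{C^\gamma}\le C(L^{-1/2})^{1-\gamma}(L^{k-1})^\gamma=CL^{((2k-1)\gamma-1)/2}.$$
This tends to $0$, which gives property 1. ∎

## 6. Generic absence of eigenvalues

Let $\nu_{f,\omega}$ be the spectral measure of $H_{f,\omega}$ and the vector $\delta_0$. The spectral measure of $\delta_j$ is then $\nu_{f,T^j\omega}$. Let $N_f=\int\nu_{f,\omega}\,d\omega$ be the density of states measure, and let $\Lambda_f(E)$ be the Lyapunov exponent. The Thouless formula [CS] states that
$$\int\log|x-E|\,dN_f(x)=\Lambda_f(E)\ge0\qquad\text{for every }E\in\mathbb R. \tag{10}$$
In particular, $N_f$ has no atoms.

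### Three lemmas

For $\ell\ge1$, put $\sigma_\ell(x)=\frac2\pi\arctan(e^\ell x)$. This is the convolution of $\operatorname{sgn}$ with the Poisson kernel of width $e^{-\ell}$.

The next two lemmas show that this smoothing costs $O(1/\ell)$, while cutting out a finite block then costs only $O(\ell)$ in trace norm. Both costs depend on the smoothing width only through its logarithm. This is what makes a Hölder exponent possible. The first lemma is the Craig–Simon log-Hölder argument.

**Lemma 5.** If $\|f\|_\infty\le R$ and $|E|\le R$, then
$$\int|\operatorname{sgn}(x-E)-\sigma_\ell(x-E)|\,dN_f(x)\le C_R/\ell.$$

*Proof.* On the support of $N_f$ we have $|x-E|\le2R+2$. So (10) gives
$$N_f\{x:|x-E|\le e^{-\ell/2}\}\le2\log(2R+2)/\ell.$$
The integrand is at most $1$ on this set and at most $e^{-\ell/2}$ outside it. ∎

**Lemma 6.** Let $A,A'$ be bounded self-adjoint operators whose difference has rank at most $4$ and norm at most $2$. For every $E\in\mathbb R$, the trace norm satisfies
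$$\|\sigma_\ell(A-E)-\sigma_\ell(A'-E)\|_1\le16\ell.$$

*Proof.* We have
$$\sigma_\ell(x)=\frac2\pi\int_{e^{-\ell}}^\infty\operatorname{Re}\frac1{x-iy}\,dy.$$
By the resolvent identity, $(A-E-iy)^{-1}-(A'-E-iy)^{-1}$ has rank at most $4$ and norm at most $2/y^2$. Its norm is also at most $2/y$. So its trace norm, and that of its real part, is at most $8\min(y^{-1},y^{-2})$. The integral of this bound is $8(\ell+1)\le16\ell$. ∎

For $W\in\mathbb R^L$, let $h_W$ be the $L\times L$ tridiagonal matrix with diagonal $W$ and entries $1$ next to the diagonal.

**Lemma 7.** Let $S\in C^1(\mathbb R)$ satisfy $0\le S\le a$ and $|S'|\le1$. For every $\varepsilon>0$, the set of $W\in\mathbb R^L$ with
$$\frac1L\sum_{j=0}^{L-1}|\langle\delta_j,S'(h_W)\delta_j\rangle|\le\sqrt{2a/\varepsilon}$$
is $\varepsilon$-dense.

*Proof.* Given $V$, let $W$ minimize the continuous coercive function
$$\Phi(W)=\operatorname{tr}S(h_W)+\frac1{2\varepsilon}\sum_j(W_j-V_j)^2.$$
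The Feynman–Hellmann formula says that
$$\partial_{W_j}\operatorname{tr}S(h_W)=\langle\delta_j,S'(h_W)\delta_j\rangle=:d_j.$$
It follows from cyclicity of the trace when $S$ is a polynomial, and from $C^1$ approximation on compact intervals in general.

At the minimum, $W_j-V_j=-\varepsilon d_j$. Since $|d_j|\le1$, we get $\|W-V\|_\infty\le\varepsilon$. Moreover,
$$\frac\varepsilon2\sum_jd_j^2\le\Phi(W)\le\Phi(V)\le aL.$$
Cauchy–Schwarz finishes the proof. ∎

### Square waves

Let $I$ be a bounded half-open interval with rational endpoints. Divide it into $2n$ equal half-open intervals, with endpoints $E_0,\dots,E_{2n}$. Let $s=s_{I,n}$ equal $+1,-1,+1,\dots,-1$ on these intervals, and $0$ outside $I$. Define
$$G_{I,n}(f)=\int_{\mathbb T^k}\Big|\int s_{I,n}\,d\nu_{f,\omega}\Big|\,d\omega.$$

Away from the points $E_i$, we have $s(x)=\sum_ib_i\operatorname{sgn}(x-E_i)$ with $|b_i|\le1$. So the Poisson smoothing of $s$ is
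$$s^\ell(x)=\sum_{i=0}^{2n}b_i\sigma_\ell(x-E_i).$$
The primitive $\int_{-\infty}^xs$ takes values in $[0,|I|/(2n)]$. Its Poisson smoothing $S$ therefore satisfies
$$0\le S\le\frac{|I|}{2n},\qquad S'=s^\ell,\qquad|S'|\le1. \tag{11}$$

Define $G^\ell_{I,n}$ like $G_{I,n}$, with $s^\ell$ in place of $s$. If $\|f\|_\infty\le R$ and $I\subset[-R,R]$, then Lemma 5 gives
$$|G_{I,n}(f)-G^\ell_{I,n}(f)|\le\int|s-s^\ell|\,dN_f\le C_R\,n/\ell. \tag{12}$$
Each $G^\ell_{I,n}$ is continuous in the uniform norm, by polynomial approximation of $s^\ell$. Letting $\ell\to\infty$ in (12) shows that $G_{I,n}$ is continuous too.

**Proposition 8.** For every $I$ and $\delta>0$, the set
$$\mathcal U_{I,\delta}=\{f\in c^\gamma:\ G_{I,n}(f)<\delta\text{ for some }n\}$$
is open and dense in $c^\gamma$.

*Proof.* Openness follows from continuity. For density, it suffices to approximate a Lipschitz function $f$. Fix $R\ge\|f\|_\infty+1$ with $I\subset[-R,R]$. In this proof, constants $C$ depend only on $R$.

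Let $0<\eta<1$ and $K=\eta^{-3}$. Take $L\ge\max(2,\eta^{-2})$ from Lemma 4, and put
$$\varepsilon=KL^{-1/2},\qquad\ell=\sqrt L,\qquad n=\lceil\eta\sqrt L\rceil.$$
Then
$$n\varepsilon\ge\eta^{-2},\qquad n\ell\le2\eta L,\qquad n/\ell\le2\eta.$$
By Lemma 7 and (11), the set
$$\mathcal W=\Big\{W\in\mathbb R^L:\ \sum_j|\langle\delta_j,s^\ell(h_W)\delta_j\rangle|\le\sqrt{|I|}\,\eta L\Big\}$$
is $\varepsilon$-dense. Let $g$ and $B$ be given by Lemma 4. Note that $\|g\|_\infty\le R$.

Fix $\omega\in B$. Remove from $H_{g,\omega}$ the two bonds joining $\{0,\dots,L-1\}$ to its complement. This is a perturbation of rank $4$ and norm $1$. The resulting operator is a direct sum whose block on $\{0,\dots,L-1\}$ is $h_W$ for some $W\in\mathcal W$.

The sum of the absolute values of the diagonal entries of an operator is at most its trace norm. Applying Lemma 6 to each of the $2n+1$ terms of $s^\ell$, we obtain
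$$\sum_{j=0}^{L-1}\Big|\int s^\ell\,d\nu_{g,T^j\omega}\Big|\le\sqrt{|I|}\,\eta L+16(2n+1)\ell\le C\eta L.$$

Integrate this over $B$, using $L|B|\le1$. The complement of the tower has measure less than $\eta$, and $|s^\ell|\le1$. Hence $G^\ell_{I,n}(g)\le C\eta$. By (12), $G_{I,n}(g)\le C\eta$ as well.

For small $\eta$ we thus have $g\in\mathcal U_{I,\delta}$ and $\|g-f\|_{C^\gamma}<\eta$. ∎

### Excluding atoms

By Baire's theorem, $\mathcal U=\bigcap_I\bigcap_{p\ge1}\mathcal U_{I,1/p}$ is a dense $G_\delta$ set. Let $f\in\mathcal U$. Then $\inf_nG_{I,n}(f)=0$ for each of the countably many $I$. So for almost every $\omega$,
$$\inf_n\Big|\int s_{I,n}\,d\nu_{f,\omega}\Big|=0\qquad\text{for every }I. \tag{13}$$

Suppose that $\nu_{f,\omega}$ has an atom of mass $a>0$ at $E$. Choose $I\ni E$ with $\nu_{f,\omega}(I\setminus\{E\})<a/2$. Since $|s_{I,n}(E)|=1$, we get $|\int s_{I,n}\,d\nu_{f,\omega}|>a/2$ for every $n$. This contradicts (13).

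Hence $\nu_{f,\omega}$ has no atoms for almost every $\omega$. By invariance of the measure, almost surely the same holds for all $\nu_{f,T^j\omega}$, $j\in\mathbb Z$. These are the spectral measures of the basis vectors $\delta_j$. Thus, **for $f\in\mathcal U$, the operator $H_{f,\omega}$ almost surely has no eigenvalues.**

## 7. Generic absence of absolutely continuous spectrum

Write
$$M(t)=\begin{pmatrix}t&-1\\1&0\end{pmatrix},\qquad A^f_m(E,\omega)=M(E-f(T^{m-1}\omega))\cdots M(E-f(\omega)).$$
The next lemma uses the spectral gap method that goes back to Furstenberg; for quantitative versions of this kind see Shubin, Vakilian and Wolff [SVW]. We include a proof because we need uniformity in the background potential.

**Lemma 9.** There is an absolute constant $c>0$ with the following property. Let $0<\varepsilon\le1$ and $m\ge2$. Let $\xi_1,\dots,\xi_m$ be independent and uniform on $[-\varepsilon,\varepsilon]$. Then for all real $a_1,\dots,a_m$,
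$$\mathbb E\,\|M(a_m+\xi_m)\cdots M(a_1+\xi_1)\|^{-1}\le e^{-c\varepsilon^2m}.$$

*Proof.* Consider the unitary representation $\Pi(A)\phi=\phi\circ A^{-1}$ of $SL(2,\mathbb R)$ on $L^2(\mathbb R^2)$. Write $M(t)=U(t)\Theta$, where
$$U(t)=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad\Theta=M(0).$$
Put $Z=\Pi(\Theta)$, $\Delta=\Pi(U(1))-1$ and $P=\mathbb E\,\Pi(U(\xi_1))$.

There is $\kappa>0$ such that
$$\|\Delta\psi\|^2+\|\Delta Z\psi\|^2\ge\kappa\|\psi\|^2\qquad\text{for all }\psi. \tag{14}$$
Otherwise there would be unit vectors $\psi_n$ that are asymptotically invariant under $U(1)$ and $\Theta^{-1}U(1)\Theta$. Push the measures $|\psi_n|^2dx$ to the projective line and take a weak limit. The limit is a probability measure invariant under both matrices. This is impossible: each matrix is parabolic, so its only invariant probability measure is the point mass at its fixed point, and the two fixed points differ.

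By Stone's theorem, $\Pi(U(t))=e^{itX}$ with $X$ self-adjoint. Hence $P=\sin(\varepsilon X)/(\varepsilon X)$ and $\Delta=e^{iX}-1$. For real $x$,
$$1-\Big(\frac{\sin\varepsilon x}{\varepsilon x}\Big)^2\ge c_1\min(1,\varepsilon^2x^2)\ge c_2\varepsilon^2|e^{ix}-1|^2.$$
Since $P$ is a contraction commuting with $\Delta$, it follows that
$$\|\phi\|^2-\|P\phi\|^2\ge c_2\varepsilon^2\|\Delta\phi\|^2\ge c_2\varepsilon^2\|\Delta P\phi\|^2.$$
Apply the first of these inequalities also to $ZP\phi$, add, and use (14) with $\psi=P\phi$. This gives
$$\|\phi\|^2-\|PZP\phi\|^2\ge c_2\kappa\varepsilon^2\|P\phi\|^2\ge c_2\kappa\varepsilon^2\|PZP\phi\|^2.$$
Thus $\|PZP\|\le(1+c_2\kappa\varepsilon^2)^{-1/2}$.

Let $A$ be the random product in the statement. By independence, $\mathbb E\,\Pi(A)$ is the product of the operators $\Pi(U(a_j))PZ$. Since $P$ commutes with each $\Pi(U(a_j))$, grouping the factors in pairs gives
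$$\|\mathbb E\,\Pi(A)\|\le\|PZP\|^{\lfloor m/2\rfloor}\le e^{-c\varepsilon^2m}.$$
Finally, the unit vector $\phi(x)=\pi^{-1/2}e^{-|x|^2/2}$ satisfies
$$\langle\phi,\Pi(A)\phi\rangle=\frac2{\|A\|+\|A\|^{-1}}\ge\|A\|^{-1}.$$
Taking expectations proves the lemma. ∎

Put $\varphi^f_m(E)=\int\|A^f_m(E,\omega)\|^{-1}d\omega$.

**Proposition 10.** For every integer $R\ge1$, the set
$$\mathcal V_R=\Big\{f\in c^\gamma:\ \int_{-R}^R\varphi^f_m(E)\,dE<\frac1R\ \text{ for some }m\Big\}$$
is open and dense in $c^\gamma$.

*Proof.* For fixed $m$ the integral is continuous in $f$, so the set is open.

Let $f$ be Lipschitz, $0<\eta<1$ and $K=1/\eta$. Take a large $L$ from Lemma 4, and put $\varepsilon=KL^{-1/2}\le1$ and $m=\lceil\eta L\rceil\ge2$. Then $\varepsilon^2m\ge1/\eta$. For $W\in\mathbb R^L$, define
$$\Psi(W)=\frac1L\sum_{j=0}^{L-m}\int_{-R}^R\|M(E-W_{j+m-1})\cdots M(E-W_j)\|^{-1}dE.$$
By Lemma 9, the average of $\Psi$ over any cube $V+[-\varepsilon,\varepsilon]^L$ is at most $2Re^{-c/\eta}$. So $\mathcal W=\{\Psi\le2Re^{-c/\eta}\}$ is $\varepsilon$-dense. Let $g$ and $B$ be given by Lemma 4.

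The complement of $\bigcup_{j=0}^{L-m}T^jB$ has measure at most $2\eta$, and $\|A_m^g\|^{-1}\le1$ everywhere. Hence
$$\int_{-R}^R\varphi^g_m(E)\,dE\le2R\big(e^{-c/\eta}+2\eta\big).$$
For small $\eta$ this is less than $1/R$, while $\|g-f\|_{C^\gamma}<\eta$. ∎

**End of the proof of Theorem 2.** We use two standard facts of Ishii–Pastur–Kotani theory; see [S] and [DF].

1. If $\Lambda_f(E)>0$ for almost every $E$, then $H_{f,\omega}$ almost surely has no absolutely continuous spectrum.
2. For almost every $E$ with $\Lambda_f(E)=0$, there is a measurable map $\Gamma:\mathbb T^k\to SL(2,\mathbb R)$ such that $\Gamma(T\omega)^{-1}A_1^f(E,\omega)\Gamma(\omega)\in SO(2)$ almost surely. It is obtained from the boundary value of the Weyl function, which is an invariant section in the upper half-plane.

For $E$ as in fact 2, choose $b$ such that $\|\Gamma\|\le b$ on a set of measure at least $3/4$. For every $m$, we then have $\|A^f_m(E,\cdot)\|\le b^2$ on a set of measure at least $1/2$. Therefore $\inf_m\varphi_m^f(E)>0$.

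On the other hand, let $f\in\bigcap_R\mathcal V_R$. Then $\int_{-R}^R\inf_m\varphi_m^f\,dE<1/R$ for all $R$, so $\inf_m\varphi^f_m(E)=0$ for almost every $E$. It follows that $\Lambda_f>0$ almost everywhere. By fact 1, there is almost surely no absolutely continuous spectrum.

The set $\mathcal U\cap\bigcap_R\mathcal V_R$ is a dense $G_\delta$ in $c^\gamma$. For each $f$ in it, $H_{f,\omega}$ almost surely has neither eigenvalues nor absolutely continuous spectrum. ∎

## References

[AD1] A. Avila, D. Damanik, *Generic singular spectrum for ergodic Schrödinger operators*, Duke Math. J. 130 (2005), 393–400.

[AD2] A. Avila, D. Damanik, *Dense phenomena for ergodic Schrödinger operators: I. Spectrum, integrated density of states, and Lyapunov exponent*, arXiv:2506.14259.

[ADZ] A. Avila, D. Damanik, Z. Zhang, *Schrödinger operators with potentials generated by hyperbolic transformations: II. Large deviations and Anderson localization*, arXiv:2402.00215.

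[BD1] M. Boshernitzan, D. Damanik, *Generic continuous spectrum for ergodic Schrödinger operators*, Comm. Math. Phys. 283 (2008); arXiv:0708.1263.

[BD2] M. Boshernitzan, D. Damanik, *The repetition property for sequences on tori generated by polynomials or skew-shifts*, Israel J. Math. 174 (2009); arXiv:0708.3234.

[BGS] J. Bourgain, M. Goldstein, W. Schlag, *Anderson localization for Schrödinger operators on $\mathbb Z$ with potentials given by the skew-shift*, Comm. Math. Phys. 220 (2001).

[CS] W. Craig, B. Simon, *Subharmonicity of the Lyaponov index*, Duke Math. J. 50 (1983).

[DF] D. Damanik, J. Fillman, *One-Dimensional Ergodic Schrödinger Operators, I. General Theory*, American Mathematical Society, 2022.

[R] B. P. Rynne, *Hausdorff dimension and generalized simultaneous Diophantine approximation*, Bull. London Math. Soc. 30 (1998).

[S] B. Simon, *Kotani theory for one dimensional stochastic Jacobi matrices*, Comm. Math. Phys. 89 (1983).

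[SVW] C. Shubin, R. Vakilian, T. Wolff, *Some harmonic analysis questions suggested by Anderson–Bernoulli models*, Geom. Funct. Anal. 8 (1998).
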